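\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ga}{\Gamma}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\lt}{\leadsto}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Qq}{\mathrm{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{A short proof that Nichols algebras are the closed orbits}
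\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meir proved that a connected and coconnected Hopf algebra in a braided fusion category has a closed orbit, in the variety of such structures, exactly when it is a Nichols algebra. We give a short and self-contained proof. In one direction we maximize the number of generators over an orbit closure. In the other we show that the orbit of a Nichols algebra is cut out by rank conditions on two explicit morphisms. The proof uses no coradical filtration, no Hopf pairing, and no result about algebraic groups.
\end{abstract}
\maketitle

\section{Introduction}
A conjecture of Andruskiewitsch and Schneider predicts that, over an algebraically closed field of characteristic zero, the group-like and skew-primitive elements of a finite dimensional pointed Hopf algebra generate it. The lifting method \cite{AS} turns this into the claim that certain braided Hopf algebras are Nichols algebras. Angiono \cite{Ang} proved the conjecture for abelian groups of group-like elements, and Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} proved it in odd dimension.

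In \cite{Meir} Meir translated the problem into geometry. Fix an object $B$ of a braided fusion category $\C$. The connected and coconnected (\emph{ccc}) Hopf algebra structures on $B$ are the points of an affine variety $X_B$. The isomorphism class of $R\in X_B$ is its orbit $\Ow_R$ under $\Ga_B=\Aut_\C(B)$. Our purpose is to give a simpler proof of his main result.

\begin{theorem}[{\cite[Theorem 1.2]{Meir}}]\label{thm:main}
For $R\in X_B$, the orbit $\Ow_R$ is closed if and only if $R$ is isomorphic to a Nichols algebra. Consequently, every orbit in $X_B$ is closed if and only if every ccc Hopf algebra with underlying object isomorphic to $B$ is a Nichols algebra.
\end{theorem}

We say that $R$ \emph{specializes} to $R'$, and write $R\lt R'$, if $R'\in\overline{\Ow_R}$. We write $\Pp(R)$ for the primitives of $R$ and $\Qq(R)$ for its indecomposables, and $V\preceq W$ if $V$ is isomorphic to a subobject of $W$. The two directions of Theorem \ref{thm:main} come from the following two statements, which we prove independently of each other.

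\begin{theorem}\label{thm:special}
Every $R\in X_B$ specializes to a Nichols algebra.
\end{theorem}

\begin{theorem}\label{thm:equations}
If the Nichols algebra $\B(V)$ is isomorphic to $B$ as an object, then
\[
\Ow_{\B(V)}=\{R\in X_B \mid V\preceq \Pp(R)\text{ and }V\preceq \Qq(R)\}.
\]
\end{theorem}

The right hand side is defined by the vanishing of minors, so Theorem \ref{thm:equations} provides explicit equations for the orbit.

Meir's proof runs as follows. He compares the graded Hopf algebras attached to the radical and the coradical filtrations. Using the duality between these filtrations, he shows that if $\Ow_R$ is closed then both $R$ and $R^*$ are generated by primitives \cite[Proposition 7.1]{Meir}. A separate argument, based on the pairing of $R$ with $R^*$ and an inductive construction of $\B(V)$, then identifies $R$ as a Nichols algebra \cite[Lemma 3.2]{Meir}. He obtains the converse, as well as Theorem \ref{thm:special}, from this implication and the theorem that every orbit closure contains a closed orbit. None of these steps is needed here. We filter only by powers of a subobject, and our geometric input is that rank bounds are closed conditions and that the punctured affine line is dense in the affine line.

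The tools we use are not new. From \cite{Meir} we keep the degeneration to an associated graded algebra, the radical filtration, the semicontinuity of $\Pp(R)$ (Lemmas 6.3, 6.5 and 5.8 there), and the idea of concluding by a comparison of sizes. The filtration by powers of primitives is the standard filtration of Poincar\'e--Birkhoff--Witt theory; see Ardizzoni \cite{Ard} for the braided case. It also occurs, for another purpose, in \cite[Section 8]{Meir}. Westerland \cite[Theorem 2]{Wes} iterates it to pass from a primitively generated Hopf algebra to a Nichols algebra, and our proof of Theorem \ref{thm:special} is a version of this idea in which one extremal choice replaces the iteration. It is also known that this filtration bounds the size of $\B(V)$ for $V\subseteq\Pp(R)$; see for example \cite[Lemma 2.1]{Xiong}. Our contribution is the shorter route to Theorem \ref{thm:main}, together with Theorem \ref{thm:equations}. We have not seen the latter stated elsewhere, although for simple $V$ it corresponds to the last step in the proof of \cite[Theorem 1.4]{Meir}.

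Section \ref{sec:prelim} fixes notation and proves the universal property of Nichols algebras. Sections \ref{sec:variety} and \ref{sec:filtrations} each contain one further lemma. The three theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:rigidity}, which is not needed for them, recovers two of Meir's results on rigidity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hopf algebras in braided fusion categories}
Throughout, $\C$ is a braided fusion category over an algebraically closed field $K$, with unit object $\one$ and braiding $\sigma$. The characteristic of $K$ plays no role. We suppress associativity constraints and write $\ell(V)$ for the length of an object. By semisimplicity, $V\preceq W$ if and only if $\dim\Hom(L,V)\leq\dim\Hom(L,W)$ for all simple $L$. An object of $\Ind(\C)$ is called \emph{finite dimensional} if it lies in $\C$.

Let $(R,m,u,\Delta,\epsilon,S)$ be a Hopf algebra in $\C$. Put $J=\Ker(\epsilon)$ and identify $\one$ with the image of $u$, so that $R=\one\oplus J$. For subobjects $U,U'$ write $UU'=m(U\ot U')$. Consider the morphisms
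\[
\delta=\Delta-u\ot\Id-\Id\ot u,\qquad \mu=m-\epsilon\ot\Id-\Id\ot\epsilon .
\]
The morphism $\mu$ is $-u$ on $\one\ot\one$, zero on $\one\ot J$ and $J\ot\one$, and $m$ on $J\ot J$, so its image is $\one\oplus J^2$. The \emph{primitives} and the \emph{indecomposables} of $R$ are
\begin{equation}\label{eq:PQ}
\Pp(R)=\Ker(\delta)\subseteq J,\qquad \Qq(R)=J/J^2\cong\Coker(\mu).
\end{equation}

As in \cite{Meir}, $R$ is \emph{connected} if $J$ is nilpotent, and \emph{coconnected} if $R^*$ is connected. The powers of a nilpotent ideal decrease strictly until they vanish. Hence $R$ is ccc if and only if
\begin{equation}\label{eq:ccc}
m^{(n)}\circ(\Id-u\epsilon)^{\ot n}=0\quad\text{and}\quad(\Id-u\epsilon)^{\ot n}\circ\Delta^{(n)}=0 .
\end{equation}
Here $n$ is any fixed integer $\geq\ell(R)$, and $m^{(n)}:R^{\ot n}\to R$ and $\Delta^{(n)}:R\to R^{\ot n}$ are the iterated product and coproduct. These conditions pass to Hopf subalgebras.

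\subsection{Nichols algebras}
\begin{definition}
A \emph{pre-Nichols algebra} of $V\in\C$ is a graded Hopf algebra $H=\bigoplus_{n\geq0}H_n$ in $\Ind(\C)$ which has $H_0=\one$ and $H_1\cong V$ and is generated by $H_1$. It is the \emph{Nichols algebra} $\B(V)$ if in addition $\Pp(H)=H_1$.
\end{definition}

In a pre-Nichols algebra $J^2=H_{\geq2}$, and the counit axiom gives
\begin{equation}\label{eq:delta}
\delta(H_n)\subseteq\bigoplus_{0<i<n}H_i\ot H_{n-i}\qquad(n\geq1).
\end{equation}
In particular,
\begin{equation}\label{eq:pre}
\Qq(H)\cong H_1\subseteq\Pp(H).
\end{equation}

The next lemma is a form of the usual universal property of $\B(V)$ (compare \cite[Section 2]{AS}). We include the standard proof, because $R$ is not assumed to be graded.

\begin{lemma}\label{lem:universal}
Let $R$ be a Hopf algebra in $\C$ generated by a subobject $V\subseteq\Pp(R)$ with $V\cap J^2=0$; for instance, a finite dimensional pre-Nichols algebra of $V$. Then there is a surjective Hopf algebra map $R\to\B(V)$.
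\end{lemma}

\begin{proof}
Write $N=\B(V)$. The tensor algebra $T(V)$, with $V$ primitive, has surjective bialgebra maps $f:T(V)\to R$ and $p:T(V)\to N$ extending $\Id_V$. The map $f$ sends $T(V)_{\geq2}$ into $J^2$, and the induced map $\one\oplus V\to R/J^2$ is injective. Hence $\Ker(f)\subseteq T(V)_{\geq2}$, and $I=p(\Ker f)$ is a coideal of $N$ contained in $N_{\geq2}$. If $q:N\to N/I$ is the projection, then $(q\ot q)\delta$ vanishes on $I$.

We show by induction that $I\cap N_{\leq n}=0$, which is clear for $n\leq1$. If $I\cap N_{<n}=0$, then $q\ot q$ is injective on $N_{<n}\ot N_{<n}$, and this subobject contains $\delta(N_{\leq n})$ by \eqref{eq:delta}. So $\delta$ vanishes on $I\cap N_{\leq n}$, which therefore lies in $\Pp(N)\cap N_{\geq2}=0$.

Thus $I=0$, and $p$ factors through a surjective bialgebra map $R\to N$. Like any bialgebra map between Hopf algebras, it commutes with the antipodes.
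\end{proof}

\section{The variety $X_B$ and two closed conditions}\label{sec:variety}
Let $X_B$ be the set of points $(m,u,\Delta,\epsilon,S)$ of the vector space
\[
\Hom(B\ot B,B)\oplus\Hom(\one,B)\oplus\Hom(B,B\ot B)\oplus\Hom(B,\one)\oplus\Hom(B,B)
\]
which make $B$ a ccc Hopf algebra. Composition and tensor product of morphisms are bilinear, so the Hopf axioms and \eqref{eq:ccc} are polynomial equations, and $X_B$ is Zariski closed. The group $\Ga_B$ acts linearly by transport of structure, and its orbits in $X_B$ are the isomorphism classes. Any ccc Hopf algebra with underlying object isomorphic to $B$ thus determines an orbit. Orbit closures are $\Ga_B$-stable, so specialization is transitive.

\begin{lemma}\label{lem:closed}
For $V\in\C$, each of the conditions $V\preceq\Pp(R)$ and $V\preceq\Qq(R)$ defines a closed subset of $X_B$.
\end{lemma}

\begin{proof}
Let $L$ be simple. Composition with $\delta$ and with $\mu$ gives linear maps
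\[
\delta_L:\Hom(L,B)\to\Hom(L,B\ot B),\qquad \mu_L:\Hom(L,B\ot B)\to\Hom(L,B),
\]
whose matrix entries are linear in $(m,u,\Delta,\epsilon,S)$. Since $\Hom(L,-)$ is exact, \eqref{eq:PQ} gives $\Ker(\delta_L)\cong\Hom(L,\Pp(R))$ and $\Coker(\mu_L)\cong\Hom(L,\Qq(R))$. The two conditions therefore say that every $\delta_L$, respectively every $\mu_L$, has rank at most $\dim\Hom(L,B)-\dim\Hom(L,V)$. This is expressed by the vanishing of minors.
\end{proof}

\section{Filtrations by powers of a subobject}\label{sec:filtrations}
One construction gives both of the specializations that we need.

\begin{lemma}\label{lem:powers}
Let $R$ be a ccc Hopf algebra in $\C$.
\begin{enumerate}
\item $R$ specializes to a pre-Nichols algebra of $\Qq(R)$.
\item If $V\subseteq\Pp(R)$, then the subalgebra $A$ generated by $V$ is a ccc Hopf algebra, and it specializes in $X_A$ to a pre-Nichols algebra of $V$.
\end{enumerate}
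\end{lemma}

\begin{proof}
In case (1) put $A=R$, $U=J$ and $U^0=R$. In case (2) put $U=\one\oplus V$ and $U^0=\one$. In both cases $U^aU^b=U^{a+b}$ for $a,b\geq0$, and $\Delta(U)\subseteq U\ot U^0+U^0\ot U$. Also $S(U)\subseteq U$, because $\epsilon S=\epsilon$, $Su=u$, and $S=-\Id$ on primitives. Now $\Delta$ is multiplicative, $Sm=m\sigma(S\ot S)$, and $\sigma(U^a\ot U^b)=U^b\ot U^a$ by naturality. Induction on $n$ gives
\begin{equation}\label{eq:powers}
\Delta(U^n)\subseteq\sum_{a+b=n}U^a\ot U^b,\qquad S(U^n)\subseteq U^n\qquad(n\geq0).
\end{equation}
In case (2) we have $A=U^n$ for large $n$, so $A$ is a Hopf subalgebra, and hence ccc.

Define a finite increasing filtration $(F_i)_{i\in\mathbb Z}$ of $A$ as follows. In case (1) let $F_i=U^{-i}$ for $i\leq0$ and $F_i=A$ for $i>0$. In case (2) let $F_i=U^i$ for $i\geq0$ and $F_i=0$ for $i<0$. By semisimplicity we can grade the object $A$ as $\bigoplus_iT_i$ so that $F_i=\bigoplus_{j\leq i}T_j$. Give the tensor powers of $A$ the total grading, with $A^{\ot0}=\one$ in degree zero.

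We have $F_iF_j\subseteq F_{i+j}$, $\one\subseteq F_0$ and $\epsilon(F_{-1})=0$. Together with \eqref{eq:powers}, this shows that each of the five structure maps of $A$ is a finite sum $f=\sum_{d\geq0}f_d$, where $f_d$ lowers the degree by $d$. For $\la\in K^\times$, the automorphism of the object $A$ which is $\la^{-i}$ on $T_i$ transports $f$ to
\[
\sum_{d\geq0}\la^df_d .
\]
These expressions are polynomial in $\la$, so their values $f_0$ at $\la=0$ form a point of $\overline{\Ow_A}\subseteq X_A$. This point is the graded Hopf algebra $\bigoplus_iF_i/F_{i-1}$.

In case (1), after changing the sign of the degrees, it is $\bigoplus_{n\geq0}J^n/J^{n+1}$. In case (2) it is $\one\oplus\bigoplus_{n\geq1}U^n/U^{n-1}$. The component of degree zero is $\one$, and the component of degree one is $\Qq(R)$, respectively $V$. The latter component generates, because the multiplication $U^{\ot n}\to U^n$ is surjective for $n\geq1$.
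\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:special} and \ref{thm:equations}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Choose a specialization $H$ of $R$ for which $\ell(\Qq(H))$ is maximal; this number is at most $\ell(B)$. By \eqref{eq:pre}, the specialization in Lemma \ref{lem:powers}(1) does not change $\Qq(H)$, so we may assume that $H$ is a pre-Nichols algebra. Then $\Pp(H)$ contains $H_1$ and so generates $H$. By Lemma \ref{lem:powers}(2), $H$ specializes to a pre-Nichols algebra $H'$ of $\Pp(H)$. Maximality and \eqref{eq:pre} give
\[
\ell(\Pp(H))=\ell(\Qq(H'))\leq\ell(\Qq(H))=\ell(H_1).
\]
Hence $\Pp(H)=H_1$, and $H$ is a Nichols algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
If $R\cong\B(V)$, then $\Pp(R)\cong V\cong\Qq(R)$. Conversely, let $R\in X_B$ satisfy the two conditions. Identify $V$ with a subobject of $\Pp(R)$, and let $A$ be the subalgebra it generates. By Lemma \ref{lem:powers}(2), $A$ has the same length as some pre-Nichols algebra of $V$, and that algebra maps onto $\B(V)$ by Lemma \ref{lem:universal}. Therefore
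\[
\ell(A)\geq\ell(\B(V))=\ell(R),
\]
so $V$ generates $R$. It follows that the natural map $V\to J/J^2=\Qq(R)$ is surjective. Since $\ell(V)\leq\ell(\Qq(R))$, it is also injective, that is, $V\cap J^2=0$. Lemma \ref{lem:universal} now applies to $R$ itself. The resulting surjection $R\to\B(V)$ is an isomorphism, because the two sides have the same length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A closed orbit contains a Nichols algebra by Theorem \ref{thm:special}. The orbit of a Nichols algebra is closed by Theorem \ref{thm:equations} and Lemma \ref{lem:closed}. Applying this equivalence to all points of $X_B$ gives the second assertion.
\end{proof}

\section{Consequences for rigidity}\label{sec:rigidity}
Following \cite{Meir}, call $N\in X_B$ \emph{rigid} if $R\lt N$ implies $R\cong N$. Two observations allow us to apply Theorem \ref{thm:equations} to this notion. First, Lemma \ref{lem:closed} shows that
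\begin{equation}\label{eq:semi}
R\lt R'\quad\Longrightarrow\quad \Pp(R)\preceq\Pp(R')\ \text{ and }\ \Qq(R)\preceq\Qq(R').
\end{equation}
Second, dualizing interchanges $\delta$ and $\mu$, so $\Pp(R^*)\cong\Qq(R)^*$ and $\Qq(R^*)\cong\Pp(R)^*$.

\begin{corollary}[{\cite[Theorem 1.4]{Meir}}]
A finite dimensional Nichols algebra $\B(V)$ with $V$ simple is rigid.
\end{corollary}

\begin{proof}
Let $R\lt\B(V)$. The augmentation ideals of $R$ and $R^*$ are nonzero and nilpotent, so $\Qq(R)$ and $\Qq(R^*)\cong\Pp(R)^*$ are nonzero. By \eqref{eq:semi} both $\Pp(R)$ and $\Qq(R)$ embed in $V$, so both are isomorphic to $V$. Theorem \ref{thm:equations} gives $R\cong\B(V)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.6]{Meir}}]
The following properties of $\C$ are equivalent.
\begin{enumerate}
\item Each orbit in each variety $X_B$ is closed.
\item Each finite dimensional Nichols algebra is rigid.
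\item Each finite dimensional pre-Nichols algebra is a Nichols algebra.
\item $R\cong\B(\Pp(R))$ for each ccc Hopf algebra $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{thm:special} shows that (2) implies (4), and Theorem \ref{thm:main} that (4) implies (1).

A finite dimensional pre-Nichols algebra $H$ is ccc because of its grading. If (4) holds, then $\Pp(H)\cong\Qq(H)$, and \eqref{eq:pre} gives $\Pp(H)=H_1$. So (4) implies (3).

Finally, assume (3), let $R$ be ccc, and put $V=\Qq(R)$. Lemma \ref{lem:powers}(1) gives $R\lt\B(V)$, so $\Pp(R)\preceq\Qq(R)$ by \eqref{eq:semi}. The same inequality for $R^*$ gives $\Qq(R)\preceq\Pp(R)$. Hence $\Pp(R)\cong V$, and $R\cong\B(V)$ by Theorem \ref{thm:equations}.
\end{proof}

\end{document}
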